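\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[A short proof of two theorems on conciseness]{A short proof of two theorems on conciseness of words in residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residually finite groups, concise words, Engel elements, Lie methods}
\subjclass[2020]{20E26, 20F10, 20F40, 20F45}

\begin{abstract}
Acciarri and Shumyatsky proved that the words $w^q$ and $[w^q,{}_n\,y]$ are concise in residually finite groups for every multilinear commutator word $w$ and all $q\geq1$, $n\geq0$. We give a short proof of their theorems.

Apart from textbook facts, the proof depends only on Zelmanov's nilpotency theorem for Lie algebras with a polynomial identity. It uses no results on varieties of groups, no earlier results on conciseness, and no consequence of the classification of finite simple groups.
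\end{abstract}

\maketitle

\section{Introduction}

For a group-word $w$ and a group $G$, the values of $w$ in $G$ generate the verbal subgroup $w(G)$. One calls $w$ concise in a class of groups if no group $G$ of the class has finitely many $w$-values and infinite $w(G)$. Answering a question of P.~Hall, Ivanov \cite{ivanov} found a word that is not concise in the class of all groups. The corresponding question for residually finite groups is recorded in \cite[p.~15]{segal}, and we are not aware of an answer.

A multilinear commutator word is either a single variable or the commutator of two multilinear commutator words in disjoint sets of variables. An example is the derived word $\delta_k$: here $\delta_0$ is a variable, and $\delta_k$ is the commutator of two copies of $\delta_{k-1}$. Its verbal subgroup is the $k$th derived subgroup $G^{(k)}$. We put $[x,{}_0\,y]=x$ and $[x,{}_{n+1}\,y]=[[x,{}_n\,y],y]$.

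The purpose of this paper is to give a short proof of the following theorems of Acciarri and Shumyatsky \cite{AS23}. In both, $w$ is an arbitrary multilinear commutator word, and $y$ is a variable not occurring in $w$.

\begin{theorem}\label{main1}
All the words $w^q$ with $q\geq1$ are concise in the class of residually finite groups.
\end{theorem}

\begin{theorem}\label{main2}
All the words $[w^q,{}_n\,y]$ with $q\geq1$ and $n\geq0$ are concise in the class of residually finite groups.
\end{theorem}

For prime powers $q$ these results go back to \cite{AS14} and \cite{DMS20}. The proof in \cite{AS23} reduces the problem to virtually pro-$p$ groups and then shows that two classes of groups, defined by conditions on the Fitting height, are varieties. This involves coprime commutators, bounds for the generalized Fitting height, locally graded groups, and Jones's theorem \cite{jones}, which is applied through the classification of finite simple groups. The virtually soluble case is quoted from \cite{AS14,DMS20}.

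We keep the reduction to virtually pro-$p$ groups and use none of the other ingredients. In particular, the theorems on varieties are neither needed nor reproved. Both theorems are deduced from one statement, Proposition \ref{key}, which says roughly that every element of $w(G)$ has a power in the subgroup generated by the $q$th powers of the $w$-values lying in an open normal pro-$p$ subgroup. The virtually soluble case becomes a short argument with commutator subgroups. Engel elements are handled in the Lie ring of the lower central series, so that no $p$-adic analytic or linear groups appear. As in \cite{AS14,AS23,DMS20}, we rely on Zelmanov's theorem on Lie algebras (Theorem \ref{zelmanov}). It is the only result we quote that is not textbook material.

Several steps have precedents, although all are proved here. Lemma \ref{reduction} is the reduction of \cite[Proposition 6.5]{AS23}. The tuples of subgroups in Section \ref{soluble-section} adapt a device from \cite[Section 3]{DMS20}; see also \cite{FM}. Lemma \ref{PI} follows the method of Wilson and Zelmanov \cite{WZ}, with a linearization due to G.~Higman. Proposition \ref{torsion} is essentially a theorem of Shumyatsky \cite{shum05}, and Proposition \ref{engel} is a variant of a theorem of Shumyatsky, Tortora and Tota \cite[Theorem A]{STT}. The plan of the final step, which first makes the verbal subgroup central and then passes to a nilpotent subgroup, is that of Detomi, Morigi and Shumyatsky \cite{DMS20}.

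Throughout, a law is a nontrivial element of a free group that vanishes identically on the group in question. Subgroups such as $\langle M\rangle$, $w(G)$ and $G^{(k)}$ are generated abstractly, even in a profinite group. Closures are marked with a bar.

\section{Preliminaries}

An element $a$ of a group $G$ is right Engel if for each $g\in G$ we have $[a,{}_n\,g]=1$ for some $n$. We will use four classical results, which can be found in \cite[14.5.2, 12.3.7, 5.2.10, 5.2.21]{Rob}.

\begin{lemma}\label{classical}\leavevmode
\begin{itemize}
\item[(i)] {\rm(Baer)} Let $H_0\leq H$ and $K_0\leq K$ be normal subgroups of a group. If $H/H_0$ and $K/K_0$ are finite and $[H_0,K]=[H,K_0]=1$, then $[H,K]$ is finite.
\item[(ii)] {\rm(Baer)} A finite group generated by right Engel elements is nilpotent.
\item[(iii)] {\rm(P.~Hall)} If $K$ is normal in $H$ and both $K$ and $H/K'$ are nilpotent, then $H$ is nilpotent.
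\item[(iv)] {\rm(Gruenberg)} A finitely generated torsion-free nilpotent group is residually a finite $\ell$-group for every prime $\ell$.
\end{itemize}
\end{lemma}

Let $w=w(x_1,\dots,x_k)$ be a multilinear commutator word. The next observation is well known (cf.\ \cite[Lemma 4.1]{shum00}).

\begin{lemma}\label{delta}
In any group the $\delta_k$-values are $w$-values, and they form a set closed under conjugation and under taking commutators.
\end{lemma}

\begin{proof}
Substituting commutators for the variables of $\delta_{j-1}$ gives $\delta_j$, so every $\delta_j$-value is a $\delta_{j-1}$-value. Hence the commutator of two $\delta_k$-values is a $\delta_k$-value. Closure under conjugation is clear. The first claim is trivial for $k=1$. If $w=[w_1,w_2]$, then by induction $\delta_{k-1}$-values are values of both $w_1$ and $w_2$, and the claim follows.
\end{proof}

For normal subgroups $N_1,\dots,N_k$ of $G$, let $w(N_1,\dots,N_k)$ be the iterated commutator subgroup with the same brackets as $w$. It is normal, lies in every $N_j$, and is generated by the elements $w(g_1,\dots,g_k)$ with $g_j\in N_j$. For normal subgroups $U,V,B$ we have $[UV,B]=[U,B][V,B]$ and, by the three subgroup lemma, $[[U,V],B]\leq[[U,B],V]\,[U,[V,B]]$. Induction on $k$ therefore gives
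\begin{equation}\label{leibniz}
[w(N_1,\dots,N_k),B]\leq\prod_{j=1}^k w(N_1,\dots,[N_j,B],\dots,N_k).
\end{equation}

\section{On verbal subgroups of virtually soluble groups}\label{soluble-section}

In this section $w=w(x_1,\dots,x_k)$ is a multilinear commutator word and $S$ is a normal subgroup of finite index in a group $G$. Put
\[
W=w(S,G,\dots,G)\,w(G,S,\dots,G)\cdots w(G,\dots,G,S).
\]
Results of the following kind go back to Baer and to Turner-Smith \cite{TS}.

\begin{lemma}\label{top}
The group $w(G)/W$ is finite.
\end{lemma}

\begin{proof}
For $k=1$ this group is $G/S$. Let $w=[w_1,w_2]$, and let $W_1,W_2$ be the analogous subgroups for $w_1,w_2$. By induction $w_1(G)/W_1$ and $w_2(G)/W_2$ are finite. Since $W=[W_1,w_2(G)]\,[w_1(G),W_2]$, Lemma \ref{classical}(i) applies in $G/W$.
\end{proof}

\begin{proposition}\label{soluble}
Suppose that $S$ is soluble and that $w(g_1,\dots,g_k)$ has finite order whenever some $g_j$ lies in $S$. Then $w(G)$ is periodic.
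\end{proposition}

\begin{proof}
The hypotheses pass to quotients, so we may assume that $G$ has no nontrivial periodic normal subgroup. By Lemma \ref{top} it suffices to show that $W=1$.

Put $G_0=G$, $G_1=S$, and $G_{i+1}=G_i'$ for $i\geq1$. If $W\neq1$, there is a nonzero tuple $(i_1,\dots,i_k)$ for which
\[
B=w(G_{i_1},\dots,G_{i_k})\neq1.
\]
As $S$ is soluble, we can choose it with $i_1+\dots+i_k$ maximal. The subgroup $B$ lies in $S$ and in every $G_{i_j}$, so $[G_{i_j},B]\leq G_{i_j+1}$ for all $j$, including those with $i_j=0$. Now \eqref{leibniz} and maximality give $[B,B]=1$. Thus $B$ is an abelian normal subgroup generated by elements of finite order, a contradiction.
\end{proof}

\section{Results on groups satisfying a law}

Here we derive two consequences of the following theorem \cite[Theorem 1.1]{zel}. By a monomial in some elements of a Lie algebra we mean one of these elements or an iterated Lie product of them.

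\begin{theorem}[Zelmanov]\label{zelmanov}
Suppose that a Lie algebra over a field satisfies a polynomial identity and has a finite generating set in which every monomial is ad-nilpotent. Then the algebra is nilpotent.
\end{theorem}

A filtration of a group $K$ is a series $K=K_1\geq K_2\geq\cdots$ with $[K_i,K_j]\leq K_{i+j}$. Commutation turns $\Lambda=\bigoplus_i K_i/K_{i+1}$ into a Lie ring, and for each prime $p$ we obtain a Lie algebra $\Lambda/p\Lambda$ over $\mathbb F_p$. We need the next lemma for two different filtrations.

\begin{lemma}\label{PI}
If $K$ satisfies a law, then $\Lambda/p\Lambda$ satisfies a polynomial identity.
\end{lemma}

\begin{proof}
Let $u$ be a law of $K$. The Magnus map $x_i\mapsto1+\xi_i$ embeds a free group in the units of the algebra of power series over $\mathbb F_p$ in noncommuting variables $\xi_i$ (see \cite{lazard}). So $u$ is mapped to $1+f+\cdots$, where $f\neq0$ is homogeneous of some degree $m\geq1$ and the omitted terms have higher degree. We modify $u$ in two steps, each of which produces another law of $K$.

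First pick a monomial $\xi_{i_1}\cdots\xi_{i_m}$ occurring in $f$. Replace simultaneously each variable $x_i$ by the product of those $x_j$ for which $i_j=i$, an empty product being $1$. This changes $f$ by the corresponding linear substitution. Now $u$ lies in the free group $F$ on $x_1,\dots,x_m$, and $\xi_1\cdots\xi_m$ occurs in $f$.

Next, for $j=1,\dots,m$ in turn, replace $u$ by $u\,(u|_{x_j=1})^{-1}$. This deletes from $f$ the monomials not involving $\xi_j$. In the end $f$ is nonzero and multilinear, and $u$ becomes trivial when any one variable is set equal to $1$.

Take $g_j\in K_{d_j}$ and put $d=d_1+\dots+d_m$. Write $u$ modulo $\gamma_{d+1}(F)$ as an ordered product of powers of basic commutators. Setting $x_j=1$ erases just the factors involving $x_j$. By the uniqueness of such expressions, every basic commutator that occurs must therefore involve all the variables. Those of weight $m$ determine a multilinear Lie polynomial over $\mathbb F_p$, whose associative expansion is $f$. The others repeat a variable, so their values at $(g_1,\dots,g_m)$ lie in $K_{d+1}$. Hence the equation $u(g_1,\dots,g_m)=1$ shows that this Lie polynomial vanishes on homogeneous elements of $\Lambda/p\Lambda$. Being multilinear, it vanishes identically.
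\end{proof}

The first filtration we use is the $p$-dimension series
\[
D_i=\prod_{jp^l\geq i}\gamma_j(K)^{p^l}.
\]
We recall its standard properties (see \cite{lazard} or \cite[Chapters 11 and 12]{DDMS}). The sum $L=\bigoplus_i D_i/D_{i+1}$ is a restricted Lie algebra over $\mathbb F_p$, whose $p$-operation sends $gD_{i+1}$ to $g^pD_{pi+1}$ for $g\in D_i$. As a restricted algebra, $L$ is generated by $D_1/D_2$. If $K$ is residually a finite $p$-group, then $\bigcap_iD_i=1$.

\begin{proposition}\label{torsion}
Let $K=\langle a_1,\dots,a_d\rangle$ be residually a finite $p$-group and satisfy a law. If the $a_i$ and all iterated commutators in them have finite order, then $K$ is finite.
\end{proposition}

\begin{proof}
Let $L_0$ be the Lie subalgebra of $L$ generated by the elements $a_iD_2$. A monomial $\lambda$ in these generators is represented by the corresponding group commutator, which has order $p^e$ for some $e$. Hence $\lambda^{[p]^e}=0$, and so $(\ad\lambda)^{p^e}=0$. By Lemma \ref{PI} and Theorem \ref{zelmanov}, $L_0$ is nilpotent. Thus only finitely many of the elements $\lambda^{[p]^j}$, with $\lambda$ a monomial and $j\geq0$, are nonzero.

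The span of these elements contains $L_0$, and the bracket of any two of them lies in $L_0$. By Jacobson's formula for $(\lambda+\mu)^{[p]}$, the span is therefore a restricted subalgebra, and so equals $L$. Hence $L$ is finite. Since $\bigcap_iD_i=1$, so is $K$.
\end{proof}

For Engel elements we use the lower central series instead.

\begin{proposition}\label{engel}
Let $G$ be a residually finite group satisfying a law. If $a_1,\dots,a_d$ are right Engel elements of $G$ and $t\in G$, then $\langle a_1,\dots,a_d,t\rangle$ is nilpotent.
\end{proposition}

\begin{proof}
Let $K$ be generated by the elements $c_{ij}=[a_i,{}_j\,t]$ with $j\geq0$, only finitely many of which are nontrivial. Since $c_{ij}^t=c_{ij}c_{i,j+1}$, descending induction on $j$ shows that $K^t=K$. It follows that $K$ is generated by the $\langle t\rangle$-conjugates of the $a_i$, and hence by finitely many right Engel elements $b_1,\dots,b_r$. Also, $t$ acts unipotently on $K/K'$, so $K\langle t\rangle/K'$ is nilpotent. By Lemma \ref{classical}(iii) it remains to prove that $K$ is nilpotent.

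Lemma \ref{classical}(ii) shows that the finite quotients of $K$ are nilpotent, so $\bigcap_i\gamma_i(K)=1$. Put $\Lambda_i=\gamma_i(K)/\gamma_{i+1}(K)$ and $\Lambda=\bigoplus_i\Lambda_i$, and let $p$ be any prime. The algebra $\Lambda/p\Lambda$ is generated by the images of $b_1,\dots,b_r$. Let $\lambda$ be a homogeneous element of it. As the $b_i$ are right Engel, $(\ad\lambda)^{p^e}$ annihilates the generators for large $e$. In characteristic $p$ this operator is a derivation, so it is zero. By Lemma \ref{PI} and Theorem \ref{zelmanov}, $\Lambda/p\Lambda$ is nilpotent. Thus, for each prime $p$, we have $\Lambda_i=p\Lambda_i$ for all large $i$.

In particular, some $\Lambda_c$ equals $2\Lambda_c$. Being finitely generated, it is then finite, say of order $m$. From $\Lambda_{i+1}=[\Lambda_i,\Lambda_1]$ we get $m\Lambda_i=0$ for all $i\geq c$. Taking for $p$ the prime divisors of $m$, we find that $\Lambda_i=m\Lambda_i=0$ for all large $i$. Hence $K$ is nilpotent.
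\end{proof}

\section{On conciseness of the words $w^q$ and $[w^q,{}_n\,y]$}

We now prove Theorems \ref{main1} and \ref{main2}. The basic facts on profinite and pro-$p$ groups used below can be found in \cite[Chapter 2]{RZ}.

\subsection{Generalities}

We begin with the reduction of Acciarri and Shumyatsky.

\begin{lemma}\label{reduction}
Suppose that a word $v$ is not concise in residually finite groups. Then, for some prime $p$, there is a profinite group $G$ with an open normal pro-$p$ subgroup $P$ such that
\begin{enumerate}
\item $v$ has finitely many values in $G$, and no nontrivial one lies in $P$;
\item $v(G)$ is a nontrivial free abelian group of finite rank;
\item $G$ satisfies a law.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the profinite completion of a counterexample. By continuity $v$ acquires no new values, so $G$ has finitely many $v$-values and $v(G)$ is infinite. Choose an open normal subgroup $N$ modulo which these values are distinct. By compactness and Zorn's lemma there is a minimal closed subgroup $H$ with $HN=G$. Each $v$-value of $G$ is congruent modulo $N$ to a $v$-value of $H$, and hence equal to it. Replacing $G,N$ by $H,H\cap N$, we may assume that no proper closed subgroup of $G$ supplements $N$.

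The Frattini argument now shows that each Sylow subgroup of $N$ is normal in $G$. If its prime does not divide $|G:N|$, it has a closed complement in $G$ by the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ}, and so is trivial. Thus $N$ is the direct product of finitely many Sylow subgroups $P_1,\dots,P_r$. The group $G$ embeds in the product of the virtually pro-$p$ groups $G/\prod_{j\neq i}P_j$, where $p$ depends on $i$. The image of $v(G)$ in one of them is infinite, and we replace $G$ by this quotient.

Conjugation permutes the $v$-values, so $C_G(v(G))$ has finite index. By Schur's theorem \cite[10.1.4]{Rob}, $v(G)'$ is finite. The elements of finite order in the finitely generated group $v(G)$ therefore form a finite normal subgroup of $G$. Factoring it out gives (2), and any sufficiently small open normal subgroup $P$ gives (1). Finally, the commutator of two copies of $v$ in disjoint variables is a law of $G$.
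\end{proof}

The following proposition is common to both theorems.

\begin{proposition}\label{key}
Let $G$ be a profinite group that satisfies a law and has an open normal pro-$p$ subgroup $P$. Let $w$ be a multilinear commutator word, let $q\geq1$, and let $X$ be the set of $w$-values of $G$ lying in $P$. Then every element of $w(G)$ has a positive power in a subgroup of the form
\[
\overline{\langle x_1^q,\dots,x_r^q\rangle},\qquad x_1,\dots,x_r\in X.
\]
\end{proposition}

\begin{proof}
Let $R$ be the union of all subgroups of this form. It is contained in $P$ and is a normal subgroup of $G$, not necessarily closed. We must show that $w(G)$ is periodic modulo $R$. Suppose that $w$ has $k$ variables, and let $Y$ be the set of $\delta_k$-values of $P$. By Lemma \ref{delta}, $Y\subseteq X$.

We first show that $P^{(k)}$ is periodic modulo $R$. Any $g\in P^{(k)}$ lies in $\langle a_1,\dots,a_d\rangle$ for some $a_i\in Y$. Put
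\[
K=\overline{\langle a_1,\dots,a_d\rangle},\qquad M=\overline{\langle y^q\mid y\in Y\cap K\rangle}.
\]
By Lemma \ref{delta}, $M$ is normal in $K$ and all commutators in the $a_i$ belong to $Y\cap K$. Hence Proposition \ref{torsion} applies to the image of $\langle a_1,\dots,a_d\rangle$ in the pro-$p$ group $K/M$. This image is finite and dense, so $M$ is open in $K$. Consequently $M$ is a topologically finitely generated pro-$p$ group, and $M/\Phi(M)$ is finite. Finitely many of the elements $y^q$ generate $M$ modulo $\Phi(M)$, and so generate it topologically. Thus $M\leq R$ and $g^{|K:M|}\in R$.

In the abstract group $G/P^{(k)}R$ the image of $P$ is a soluble normal subgroup of finite index, and the images of the elements of $X$ have order dividing $q$. A $w$-value with an entry in $P$ belongs to $X$, so Proposition \ref{soluble} applies. Hence $w(G)$ is periodic modulo $P^{(k)}R$, and therefore modulo $R$.
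\end{proof}

\subsection{The word $w^q$}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that the theorem fails for $v=w^q$. Take $G$ and $P$ from Lemma \ref{reduction}, and let $X$ be as in Proposition \ref{key}. For $x\in X$ the element $x^q$ is a $v$-value in $P$, so $x^q=1$. By Proposition \ref{key}, $w(G)$ is periodic. This is impossible, since $w(G)$ contains the nontrivial torsion-free group $v(G)$.
\end{proof}

\subsection{The word $[w^q,{}_n\,y]$}

\begin{proof}[Proof of Theorem \ref{main2}]
The case $n=0$ is Theorem \ref{main1}. Suppose that the theorem fails for $v=[w^q,{}_n\,y]$ with $n\geq1$. Take $G$, $P$ and $X$ as above, and put $A=v(G)\leq w(G)$. For $x\in X$ and $t\in G$ the element $[x^q,{}_n\,t]$ is a $v$-value in $P$, and hence trivial. So $x^q$ is right Engel in $G$.

We claim that $A$ is central. Let $a\in A$ and $t\in G$. By Proposition \ref{key}, there are $e\geq1$ and $x_1,\dots,x_r\in X$ such that $a^e$ lies in the closure of $\langle x_1^q,\dots,x_r^q,t\rangle$. This subgroup is nilpotent by Proposition \ref{engel}, and so is its closure. Hence $[a,{}_c\,t]^e=[a^e,{}_c\,t]=1$ for some $c$. As $A$ is free abelian of finite rank, it follows that $t$ induces a unipotent automorphism of $A$. This automorphism has finite order, because it permutes the finitely many $v$-values. It is therefore the identity, which proves the claim.

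Now let $z=[b,{}_n\,t]$ be any $v$-value, where $b$ is a $w^q$-value and $t\in G$. Since $A$ is central, $[b,{}_{n+1}\,g]=1$ for all $g\in G$. By Proposition \ref{engel}, $H=\langle b,t\rangle$ is nilpotent. Put $s=|G:P|$ and choose a prime $\ell$ not dividing $s$. For every integer $i$ the $v$-value $[b,{}_n\,t^{si}]$ lies in $P$, and so is trivial. In a quotient of $H$ that is a finite $\ell$-group, the image of $t$ is a power of the image of $t^s$. Hence $z$ is trivial in every such quotient. Lemma \ref{classical}(iv), applied to $H$ modulo its torsion subgroup, shows that $z$ has finite order. As $A$ is torsion-free, $z=1$. Thus $A=1$, a contradiction.
\end{proof}

\end{document}
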